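# A short proof of Fujita's theorem on K-stability of Fano threefolds of rank 3 and degree 28

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita proved that an explicit smooth Fano threefold in the Mori–Mukai family No. 3.11 is K-stable. We give a short proof of this theorem. It uses leading monomials, Bézout's theorem and the semicontinuity of log canonical thresholds. It needs no flips, flops or Zariski decompositions, and every computation can be checked by hand.

## 1. Introduction

We work over $\mathbb C$. A member of family No. 3.11 is obtained from $\mathbb P^3$ by blowing up a point $p$ and then the strict transform of a smooth elliptic quartic $C\ni p$. It is a Fano threefold of Picard rank 3 and degree 28 [MM]. Throughout, $X$ is the member given by

$$C=\{wx+y^2=wy+z^2+x^2=0\}\subset\mathbb P^3_{w,x,y,z},\qquad p=[1:0:0:0].$$

This is the example of Cheltsov and Shramov [F, Example 5.3(B)], where our $w,x,y,z$ are called $z,y,t,x$.

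**Theorem** (Fujita [F, Theorems 1.1 and 10.1]). *The threefold $X$ is K-stable. In particular, family No. 3.11 contains a K-polystable member.*

**Previous work.** Fujita's theorem settled the last open family in the Calabi problem for general Fano threefolds [A+]. His proof develops the method of Abban and Zhuang [AZ] on Mori dream spaces. At two special points of $X$ it requires explicit sequences of small modifications and long lists of two-parameter Zariski decompositions [F, §§8–9].

Cheltsov, Kaloghiros, Śmiech and Zhao [CKSZ] have since described the K-moduli space of the family and shown that every smooth member is K-stable. They quote Fujita's theorem for the non-emptiness of that space [CKSZ, Remark 2.9]. I know of no proof independent of Fujita's.

**What is new.** The contribution of this paper is the proof. From [F] we keep the example, its symmetry group and the weights $(1,1,2)$ at the hardest point, but we use none of the results proved there. There are two new steps.

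1. We factor the weighted initial form of a basis type divisor into a power of one explicit polynomial and a remainder. The remainder is controlled by its leading monomial alone. This gives the sharp bound at the hardest point.
2. A monomial substitution transfers the estimate to the whole line joining the two special points.

The general results we use are the equivariant valuative criterion, the description of $S$ by bases, and the semicontinuity of log canonical thresholds. They are stated where they are needed.

## 2. Reduction to a local estimate

A *valuation* means $v=\operatorname{ord}_D$ for a prime divisor $D$ over the variety in question. We write $A(v)$ for its log discrepancy. On $X$ we put

$$S(v)=\frac1{28}\int_0^\infty\operatorname{vol}(-K_X-tD)\,dt.$$

Projection from $p$ gives a morphism $\pi\colon X\to\mathbb P^2_{x,y,z}$. The projection identifies $C$ with the smooth cubic

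$$\Gamma=\{xz^2+x^3-y^3=0\},$$

and $p\in C$ with $o=[0:0:1]$.

**Proposition 1.** *Let $P\in X$ be a point with $\pi(P)\notin\Gamma$ or $\pi(P)=o$. Then $S(v)\le\frac{335}{336}A(v)$ for every valuation $v$ whose centre contains $P$.*

*Proof of the Theorem.* The group $G$ of sixth roots of unity acts on $X$ by

$$[w:x:y:z]\mapsto[\zeta^{-1}w:\zeta^3x:\zeta y:z].$$

By Zhuang's criterion [Z, Corollary 4.14], $X$ is K-polystable if $S(v)<A(v)$ for every $G$-invariant $v$. Let $Z$ be the centre of such a $v$. The fixed points of $G$ in $\mathbb P^2$ are the three coordinate points, and only $o$ lies on $\Gamma$. So if $\pi(Z)\subset\Gamma$, then $\pi(Z)$ is $\Gamma$ or $\{o\}$. In all cases $Z$ contains a point as in Proposition 1. Hence $X$ is K-polystable.

The connected linear group $\operatorname{Aut}^0(X)$ preserves the linear system defining $X\to\mathbb P^3$. It therefore acts faithfully on $\mathbb P^3$ and preserves $C$. It fixes the elliptic curve $C$ pointwise, and $C$ spans $\mathbb P^3$, so it is trivial. A K-polystable Fano variety with finite automorphism group is K-stable. ∎

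The rest of the paper proves Proposition 1.

## 3. Tools

### Arnold multiplicity

For a nonzero function germ $f$ at a smooth point $P$, put

$$\mu_P(f)=\frac1{\operatorname{lct}_P(f)}=\sup_v\frac{v(f)}{A(v)},$$

where $v$ runs over the valuations whose centre contains $P$. Then $\mu_P(f_1f_2)\le\mu_P(f_1)+\mu_P(f_2)$. For a monomial, $\mu_0$ is the largest exponent.

In a holomorphic family of nonzero functions $f_\tau$, the number $\mu_P(f_\tau)$ is upper semicontinuous in $(P,\tau)$. This is Varchenko's theorem; see [DK, Theorem 3.1].

Give the coordinates non-negative integer weights. The *initial form* $\operatorname{in}f$ is the part of $f$ of lowest weight. It is a limit of rescalings of $f$, so

$$\mu_0(f)\le\mu_0(\operatorname{in}f).\tag{1}$$

In ordered coordinates, the *leading exponent* $\nu(f)$ is the lexicographically least exponent occurring in $f$. It is additive on products. Applying (1) once for each coordinate gives

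$$\mu_0(f)\le\text{the largest entry of }\nu(f).\tag{2}$$

Finally, let $f$ be a homogeneous polynomial of weight $d$ for positive weights with sum $W$. Then

$$\mu_0(f)=\max\Big\{\frac dW,\ \sup_{P\ne0}\mu_P(f)\Big\}.\tag{3}$$

Indeed, the integrals of $|f|^{-2c}$ over successive weighted dyadic shells around $0$ form a geometric series with ratio $4^{cd-W}$.

### Bases

The space $V_m=H^0(X,-mK_X)$ consists of the forms of degree $4m$ with multiplicity at least $2m$ at $p$ and at least $m$ along $C$. The condition at $p$ says that $\deg_wF\le2m$. For $F\in V_m$, the symbols $v(F)$ and $\mu_P(F)$ refer to the local equation of the section on $X$.

Put $N=\dim V_m=\frac{28}6m^3+O(m^2)$ and $n=m^4/72$. We write $\approx$ and $\lesssim$ for equality and inequality up to $O(m^3)$, with constants independent of any chosen basis. Thus

$$mN\approx336n.$$

A basis $F_1,\dots,F_N$ of $V_m$ is *compatible* with $v$ if each subspace $\{v\ge t\}$ is spanned by part of it. Write $\mathbf F=F_1\cdots F_N$. For compatible bases one has [BJ, §§2–3]

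$$S(v)=\lim_{m\to\infty}\frac{v(\mathbf F)}{mN}.$$

Now fix a point of $X$ and ordered local coordinates there, possibly with weights. To each nonzero section attach the leading exponent of the initial form of its local equation. (When no weights are mentioned, they are all zero.) Call a basis *adapted* if these exponents are pairwise distinct.

**Lemma 2.** *Let $P\in X$ be any point. Suppose that $\mu_P(\mathbf F)\lesssim\lambda n$ for all adapted bases. Then $S(v)\le\frac\lambda{336}A(v)$ for every $v$ whose centre contains $P$.*

*Proof.* Start with a basis compatible with $v$. Suppose that two members $F,F'$ have the same exponent, with $v(F)\le v(F')$. Subtract a multiple of $F'$ from $F$ to cancel its leading term. The basis stays compatible. At most $N$ exponents occur in $V_m$, so this process ends with a basis that is both compatible and adapted. For that basis, $v(\mathbf F)\le\mu_P(\mathbf F)A(v)$. Divide by $mN$ and let $m\to\infty$. ∎

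Using a basis compatible with two filtrations is the idea of Abban and Zhuang [AZ, Lemma 3.1]. Together with (2), it gives the bound by barycentres of Okounkov bodies in [F, §11.3]. For the use of monomial degenerations to bound thresholds, see [dFEM].

## 4. A polytope

We need both $C$ and its cuspidal degeneration. Put

$$C_\varepsilon=\{wx+y^2=wy+z^2+\varepsilon x^2=0\},\qquad \Gamma_\varepsilon=xz^2+\varepsilon x^3-y^3.$$

Thus $C_1=C$, and $C_0$ is parametrised by $[-t^{-1}:t^3:t:1]$. The curve $C_\varepsilon$ is smooth at $p$ with tangent line $x=y=0$. The cone over it with vertex $p$ is the irreducible cubic surface $\Gamma_\varepsilon=0$. Define $V_m^\varepsilon$ like $V_m$, with $C_\varepsilon$ in place of $C$. Write $t_+=\max(t,0)$.

**Lemma 3.** *Let $0\ne F\in V_m^\varepsilon$ have degree $2m-i$ in $w$, and put $r=(i-m)_+$. Then $\Gamma_\varepsilon^r$ divides $F$, and*

$$F=w^{2m-i}\,\Gamma_\varepsilon^{\,r}\,R(x,y,z)+(\text{terms of lower degree in }w),$$

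*where $R$ has degree $2m+i-3r$ and multiplicity at least $m-r$ at $o$.*

*Proof.* Write $F=\Gamma_\varepsilon^tF'$ with $\Gamma_\varepsilon\nmid F'$. The cone is smooth at a general point of $C_\varepsilon$. On the line joining this point to $p$, the form $F'$ is a nonzero polynomial in $w$ of degree at most $2m-i$. It vanishes at that point to order at least $m-t$. Hence $t\ge i-m$.

The strict transform of $\{F=0\}$ in $\operatorname{Bl}_p\mathbb P^3$ cuts out $\{\Gamma_\varepsilon^rR=0\}$ on the exceptional plane. It has multiplicity at least $m$ along the strict transform of $C_\varepsilon$, which meets that plane at $o$. Since $\Gamma_\varepsilon$ has multiplicity one at $o$, the last claim follows. ∎

Consider the polytope

$$\Delta=\{(a,b,c):\ 0\le a\le2,\quad 0\le b\le2-|a-1|,\quad (a-1)_+\le c\le b+1\}.$$

For $(i,j,k)\in\mathbb Z^3$ define

$$r=(i-m)_+,\qquad s=\big\lceil\tfrac12(i+j+2k-5m)_+\big\rceil,$$

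$$\alpha=k-r,\qquad\beta=m+j-k,\qquad\gamma=m+i-2r-j.$$

Then $m\Delta$ is given by $0\le i\le2m$ and $j,\alpha,\beta,\gamma\ge0$. Moreover

$$\alpha+\beta+\gamma=2m+i-3r,\qquad\alpha+\beta=(m-r)+j.$$

So, for fixed $i$, **the lattice points $(i,j,k)$ of $m\Delta$ correspond bijectively to the monomials $x^\alpha y^\beta z^\gamma$ that Lemma 3 allows in $R$.**

**Lemma 4.** *The polytope $m\Delta$ has $N+O(m^2)$ lattice points. Over any $N$ distinct ones, the functions above have the following sums, up to $O(m^3)$.*

| $i$ | $j$ | $k$ | $r$ | $s$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
| $306n$ | $315n$ | $351n$ | $51n$ | $46n$ | $300n$ | $300n$ | $225n$ |

*Proof.* A sum over all lattice points is $\approx72n$ times the corresponding integral over $\Delta$. Slice $\Delta$ at fixed $a$, and put $t=2-|a-1|\in[1,2]$.

- For $a\le1$, the slice has area $\frac12t^2+t$, and the integral of $b$ over it is $\frac13t^3+\frac12t^2$.
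- For $a\ge1$, these two quantities are $\frac32t^2-t$ and $\frac56t^3-\frac12t^2$.

Integrating over the two halves gives

$$72\operatorname{vol}\Delta=192+144,\qquad 72\int_\Delta a=111+195,$$

$$72\int_\Delta b=174+141,\qquad 72\int_\Delta(a-1)_+=0+51.$$

In particular $\operatorname{vol}\Delta=\frac{28}6$, which proves the first claim. Omitting $O(m^2)$ points changes each sum by $O(m^3)$. This gives the entries for $i,j,r$. On each vertical segment, $c$ has mean $\frac12((a-1)_++b+1)$. So the entry for $k$ is $\frac12(51+315+336)n$. Those for $\alpha,\beta,\gamma$ follow by linearity.

It remains to treat $s$. Put $u=a+b+2c-5$. The inequalities $u\ge0$, $b\le2-|a-1|$ and $c\le b+1$ define a tetrahedron $\Sigma$ with vertices

$$(3,0,1),\quad(1,2,3),\quad(0,1,2),\quad(1,2,1).$$

Its part $\Sigma'$ with $a\ge2$ is the tetrahedron with vertices

$$(3,0,1),\quad(2,1,2),\quad(2,\tfrac13,\tfrac43),\quad(2,1,1).$$

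All these vertices except $(3,0,1)$ lie in $\Delta$. Hence $\Delta\cap\{u\ge0\}$ is the closure of $\Sigma\setminus\Sigma'$. The two tetrahedra have volumes $\frac43$ and $\frac19$, and $u$ has means $1$ and $\frac12$ on them. Therefore

$$72\int_\Delta\tfrac12u_+=36\Big(\frac43-\frac1{18}\Big)=46.\qquad∎$$

## 5. Proof of Proposition 1

Let $E\subset X$ be the exceptional divisor over $p$. The map $\pi|_E$ is the blowup of $o$. Let $\sigma\subset E$ be its exceptional curve, and let $\tilde\Gamma\subset E$ be the strict transform of $\Gamma$. Let $\ell\subset X$ be the strict transform of the line $x=y=0$.

Then $\pi^{-1}(o)=\ell\cup\sigma$. The single point $q$ of $\sigma\cap\tilde\Gamma$ is also $\ell\cap E$, as the chart in Case 3 shows. So the following three cases cover Proposition 1. By Lemma 2, it suffices to show $\mu_P(\mathbf F)\lesssim335n$ in each.

### Case 1: $P\notin E$ and $\pi(P)\notin\Gamma$

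Regard $P$ as a point of $\mathbb P^3\setminus C$. Let $L$ be the line $pP$, and let $T$ be a general plane containing $L$. It meets $C$ in $p$ and three further points $p_1,p_2,p_3\notin L$. These three are not collinear, since $C$ is cut out by quadrics and contains no line.

We claim that no side of the triangle $p_1p_2p_3$ passes through $P$. Such a side would lie on the irreducible quadric $Q$ containing $C$ and $P$. We have $L\not\subset Q$, for otherwise $L\cap C$ would have length two and $\pi(P)$ would lie on $\Gamma$. So $L$ meets $Q$ transversally at $p$ and $P$. Thus $Q$ is smooth at $P$ and contains at most two lines through $P$. A general $T$ contains neither.

For this case only, change coordinates so that

$$p=[1:0:0:0],\qquad P=[0:0:0:1],\qquad T=\{x=0\}.$$

Use the ordered local coordinates $(x,y,w)$ at $P$. Let $F\in V_m$ have leading exponent $(i,j,k)$. Write $F=x^iF'$ and $F'|_T=y^jF''$. Then $F''$ has degree $d=4m-i-j$, and $F''|_L$ vanishes to order $k$ at $P$. We have three bounds.

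- First, $k\le\deg_wF\le2m$.
- The form $F'$ still has multiplicity at least $m$ along $C$, hence at $p$. So $k\le\deg_wF'\le3m-i$.
- The curve $F''=0$ has multiplicity at least $m$ at $p_1,p_2,p_3$. By Bézout's theorem it contains each side of the triangle at least $(2m-d)_+$ times. The sides miss $P$, so $k\le d-3(2m-d)=10m-4i-4j$.

Thus $(i,j,k)\in m\Pi$, where

$$\Pi=\Pi'\cap\{a+c\le3\},\qquad \Pi'=\{a,b,c\ge0,\ \ c\le2,\ \ 4a+4b+c\le10\}.$$

Slicing at fixed $c$ gives

$$\int_{\Pi'}a=\int_{\Pi'}b=\int_0^2\frac{(10-c)^3}{384}\,dc=\frac{123}{32},\qquad \int_{\Pi'}c=\int_0^2\frac{c(10-c)^2}{32}\,dc=\frac{113}{24}.$$

The part removed from $\Pi'$ is the tetrahedron with vertices $(1,0,2)$, $(2,0,2)$, $(1,1,2)$, $(\frac73,0,\frac23)$. It has volume $\frac29$, and $c$ has mean $\frac53$ on it. So each coordinate has integral at most $\frac{113}{24}-\frac{10}{27}=\frac{937}{216}$ over $\Pi$.

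For an adapted basis, $\nu(\mathbf F)$ is a sum of distinct lattice points of $m\Pi$. By (2),

$$\mu_P(\mathbf F)\lesssim72\cdot\tfrac{937}{216}\,n<313n.$$

### Case 2: $P\in E\setminus\tilde\Gamma$

By Lemma 3, a nonzero section $F\in V_m$ has divisor $iE+D$, where

$$D|_E=r\tilde\Gamma+(\pi|_E)^*\{R=0\}-(m-r)\sigma.$$

The first summand misses $P$. After a linear change of $x,y,z$ fixing $o$, the point $P$ is a torus-fixed point of $E=\operatorname{Bl}_o\mathbb P^2$. For a monomial $x^\alpha y^\beta z^\gamma$ in place of $R$, the remaining divisor has coefficients $\alpha,\beta,\gamma,j$ along the four torus-invariant curves.

As local coordinates at $P$, take an equation of $E$ followed by lifts of the two toric coordinates. The leading exponent of $F$ then comes from one monomial of $R$, hence from a lattice point of $m\Delta$. It consists of $i$ followed by two of $\alpha,\beta,\gamma,j$, and which two depends only on $P$. An adapted basis gives $N$ distinct lattice points. By (2) and Lemma 4,

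$$\mu_P(\mathbf F)\lesssim315n.$$

### Case 3: $P\in\ell$

**Step 1: coordinates at $q$.** We use the original coordinates. Consider the chart $(e,x,y)\mapsto[1:ex:ey:e]$ of $\operatorname{Bl}_p\mathbb P^3$. The strict transform of $C$ is given by $x+ey^2=f=0$, where $f=y+e+ex^2$. Since

$$x+x^3-y^3=(1+x^2)(x+ey^2)-y^2f,$$

its ideal near the origin is generated by $f$ and $x+x^3-y^3$. So $X$ has a local chart

$$x+x^3-y^3=g\,(y+e+ex^2),$$

with local coordinates $(e,y,g)$ at the origin. Here $E=\{e=0\}$, and $\ell,\tilde\Gamma,\sigma$ are the $e$-, $y$- and $g$-axes. In particular the origin is $q$.

Give $(e,y,g)$ the weights $(1,1,2)$. For every $P\in\ell$ we use bases adapted to these ordered weighted coordinates at $q$. We have

$$\operatorname{in}f=y+e,\qquad \operatorname{in}x=\phi:=y^3+g(y+e).$$

**Step 2: the initial form of a section.** Let $0\neq F\in V_m$. Let $F^0$ be its part of lowest weight for the weights $(-1,3,1,0)$ on $(w,x,y,z)$. It is the limit as $\tau\to0$ of

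$$F_\tau=\tau^{-\operatorname{wt}F^0}F(\tau^{-1}w,\tau^3x,\tau y,z)\in V_m^{\tau^6}.\tag{4}$$

The curves $C_\varepsilon$ form a flat family and multiplicity is upper semicontinuous. So $F^0\in V_m^0$.

The local equation of $F$ at $q$ is $e^{2m}f^{-m}F(1/e,x,y,1)$. Since $e,\phi,y$ are algebraically independent, its initial form is

$$h=e^{2m}(y+e)^{-m}F^0(1/e,\phi,y,1).\tag{5}$$

Being an initial form of a regular function, $h$ is a polynomial in $e,y,g$. It has weight $m+\operatorname{wt}F^0$.

*Claim. The exponent $\nu(h)=(i,j,k)$ lies in $m\Delta$, and $e^ig^r\phi^s$ divides $h$.*

Apply Lemma 3 to $F^0$. Since $\Gamma_0(\phi,y,1)=g(y+e)$, the polynomial $h$ is divisible by $g^r$, and

$$h=e^i\Big(y^{r-m}g^r\,R\big(y(g+y^2),y,1\big)+O(e)\Big).$$

The number $3\alpha+\beta$ is the same for all monomials $x^\alpha y^\beta z^\gamma$ of $R$. So the lowest power of $y$ comes from the monomial with the largest $\alpha$, and

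$$\nu(h)=(i,\ \alpha+\beta+r-m,\ \alpha+r).$$

This is the lattice point of $m\Delta$ corresponding to that monomial.

Next, a monomial of degree $4m$ with $x$-exponent $t$ has weight at most $4m+2t$. As $\operatorname{wt}F^0=i+j+2k-m$, it follows that $x^s$ divides $F^0$. Hence $\phi^s$ divides $h$. The polynomials $e,g,\phi,y+e$ are pairwise coprime, which justifies these divisibilities and proves the claim.

**Step 3: the factorisation.** Take an adapted basis, and let $H=h_1\cdots h_N$ be the product of the initial forms. By the claim and Lemma 4,

$$\nu(H)\approx(306,315,351)\,n,\qquad \operatorname{wt}H\approx1323n,$$

and $H$ is divisible by powers of $e,g,\phi$ with exponents $\approx306n,\ 51n,\ 46n$. We can therefore write

$$H=B^{n'}M,\qquad B=e^{37}g^{36}\phi^{46},$$

where $n'\approx n$ is an integer and $M$ is a weighted homogeneous polynomial.

The exponents in $B$ are chosen to make $\nu(M)$ balanced. Indeed $\nu(\phi)=(0,1,1)$, so $\nu(B)=(37,46,82)$ and

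$$\nu(M)\approx(269,269,269)\,n.$$

By (2) and (3), $\mu(M)\lesssim269n$ at every point of $\mathbb C^3$.

We now compute $\mu(B)$.

- The surfaces $g=0$ and $\phi=0$ meet only along the $e$-axis, and $\phi|_{e=0}=y(g+y^2)$. So off the $e$-axis, $eg\phi=0$ has simple normal crossings and $\mu(B)\le46$.
- At a nonzero point of the $e$-axis, $u=g(y+e)$ can replace $g$ as a coordinate. Then $B$ is a unit times $u^{36}(u+y^3)^{46}$. Formula (3), with weights $(1,3)$ on $(y,u)$, gives $\mu(B)=\frac{246}4$.
- The polynomial $B$ has weight $37+72+138=247$. So (3) gives $\mu_0(B)=\frac{247}4$.

By subadditivity,

$$\mu_0(H)\lesssim\frac{1323}4\,n,\qquad \mu_{(1,0,0)}(H)\lesssim\frac{1322}4\,n.\tag{6}$$

By (1), $\mu_q(\mathbf F)\lesssim\frac{1323}4n<335n$. This settles $P=q$.

**Step 4: the other points of $\ell$.** These are the points $P=(w_0,0,0)$ in the chart $z=1$ of $\mathbb P^3$. None of them lies on $C$. Put $\Phi(w,x,y)=\mathbf F^0(w,x,y,1)$. It is homogeneous for the weights $(-1,3,1)$, of weight

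$$d=\operatorname{wt}H-mN\approx987n.$$

By (4), $\mu_P(\mathbf F)=\mu_{(\tau w_0,0,0)}(\mathbf F_\tau)$ for $\tau\ne0$. Semicontinuity gives

$$\mu_P(\mathbf F)\le\mu_0(\Phi).$$

The map $(e,y,g)\mapsto(1/e,\phi,y)$ is a local isomorphism at $(1,0,0)$. So (5) and (6) give $\mu_{(1,0,0)}(\Phi)\le\kappa$ for some $\kappa\approx\frac{1322}4n$. Note that $3\kappa>d$ for large $m$.

Put $\Psi(x,y)=\Phi(1,x,y)$, and consider the birational morphism

$$\rho\colon\mathbb C^3\to\mathbb C^3,\qquad\rho(w,x,y)=(w,\ w^3x,\ wy).$$

Its Jacobian is $w^4$, and $\rho^*\Psi=w^d\Phi$ by homogeneity. It is an isomorphism near $(1,0,0)$, so $\mu_0(\Psi)\le\kappa$. As $\Psi$ does not involve $w$, the divisor $\{w=0\}+\kappa^{-1}\{\Psi=0\}$ is log canonical at the origin of the target.

Let $v$ be a valuation whose centre on the source contains the origin. Its centre on the target also contains the origin, and its log discrepancy there is $A(v)+4v(w)$. Hence

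$$v(w)+\kappa^{-1}\big(d\,v(w)+v(\Phi)\big)\le A(v)+4v(w).$$

Using $3\kappa>d$ and $v(w)\le A(v)$, we obtain

$$v(\Phi)\le\kappa A(v)+(3\kappa-d)\,v(w)\le(4\kappa-d)\,A(v).$$

Therefore

$$\mu_P(\mathbf F)\le\mu_0(\Phi)\le4\kappa-d\approx(1322-987)\,n=335n.$$

This completes the proof of Proposition 1, and of the Theorem. ∎

**Remark.** Step 3 is sharp. It gives $A(v)/S(v)\ge\frac{4\cdot336}{1323}=\frac{64}{63}$ whenever the centre of $v$ contains $q$. The monomial valuation with weights $(1,1,2)$ has $A=4$ and $S=\lim\operatorname{wt}H/(mN)=\frac{63}{16}$, so it attains equality. We thus also recover Fujita's exact value $\delta_q(X)=\frac{64}{63}$ of the local stability threshold [F, Theorem 9.1].
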